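\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Dispersive flow of closed curves]
{Global existence for a third-order dispersive flow of closed curves on compact almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q55; Secondary 35Q53, 42B25, 53E99}
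\keywords{Dispersive flow, vortex filament, global existence, periodic Strichartz estimate, holonomy, harmonic map heat flow}

\begin{abstract}
We prove that the third-order dispersive flow of closed curves, a geometric form of the Fukumoto--Miyazaki vortex filament model, has global solutions for large data on every compact almost Hermitian manifold. For closed curves this was known only on locally Hermitian symmetric spaces. The main step is a space-time $L^p$ bound, $p<6$, for the tangent vector of a solution in terms of its energy alone. We derive it by heat flow regularization from a Strichartz estimate without loss of derivatives for Airy systems on the circle with arbitrary time-dependent holonomy.
\end{abstract}
\maketitle

\section{Introduction}
Let $(N,J,g)$ be a compact almost Hermitian manifold with Levi-Civita connection $\nabla$ and curvature tensor $R$, and put $\TT=\RR/2\pi\ZZ$. We study the initial value problem
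\begin{alignat}{2}
u_t&=a\,\nabla_x^2u_x+J_u\nabla_xu_x+b\,g(u_x,u_x)u_x&\quad\text{in}\quad&\RR\times\TT,\label{pde}\\
u(0,x)&=u_0(x)&\quad\text{in}\quad&\TT\label{data}
\end{alignat}
for a moving closed curve $u(t,\cdot)$ on $N$. Here $a,b$ are real constants and $\nabla_x$ is the covariant derivative along $u$. Solutions are called dispersive flows. They conserve the energy $\|u_x(t)\|_{L^2}^2$.

The equation comes from fluid mechanics. For $N=\mathbb S^2$ and $a=b=0$ it is the model $\vec u_t=\vec u\times\vec u_{xx}$ of Da Rios \cite{DR} for the unit tangent of a vortex filament. For $N=\mathbb S^2$ and $b=a/2$ it is the model of Fukumoto and Miyazaki \cite{FM}, which includes the axial flow in the filament.

We recall what is known about the existence of solutions. The case $a=b=0$ is the one-dimensional Schr\"odinger map equation. Koiso \cite{Koiso} solved it globally on locally Hermitian symmetric spaces, and Ding \cite{Ding} conjectured that global existence holds for every compact K\"ahler target. After the work of Chang, Shatah and Uhlenbeck \cite{CSU}, this was proved by Rodnianski, Rubinstein and Staffilani \cite{RRS} for open curves and for closed curves on surfaces, and by Wang and Zhou \cite{WZ} for closed curves in general.

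For $a\ne0$ the local theory is complete as far as the geometry of $N$ is concerned. Onodera treated closed curves on K\"ahler manifolds in \cite{O1}. In \cite{O2} he removed the K\"ahler condition for open curves by means of local smoothing, and Chihara and Onodera \cite{CO} removed it for closed curves. The global results rest on conservation laws. They cover the Fukumoto--Miyazaki model \cite{NT,TN}, surfaces of constant curvature $K$ with $b=aK/2$ \cite{O1,O2}, and, for all $b$, the targets with $\nabla J=\nabla R=0$ \cite{O3}. To our knowledge, global existence for closed curves was open for all other targets, including $\mathbb S^2$ with a non-round metric and the round $\mathbb S^6$. The purpose of this paper is to show that no geometric condition is needed.

\begin{definition}
Fix an isometric embedding $N\subset\RR^d$. We denote by $H^{m+1}(\TT;N)$ the set of $N$-valued elements of $H^{m+1}(\TT;\RR^d)$ with the induced topology, and we write $\|u_x\|_{H^m}^2=\sum_{j=0}^m\|\nabla_x^ju_x\|_{L^2}^2$.
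\end{definition}

\begin{theorem}\label{main}
Let $(N,J,g)$ be a compact almost Hermitian manifold, $a\ne0$ and $b\in\RR$. Let $m\geqslant4$ be an integer; if $N$ is K\"ahler, $m\geqslant2$ suffices. For every $u_0\in H^{m+1}(\TT;N)$ the problem \eqref{pde}--\eqref{data} has a unique solution $u\in C(\RR;H^{m+1}(\TT;N))$. Moreover,
\begin{equation}\label{growth}
\|\nabla_xu_x(t)\|_{L^2}\leqslant Ce^{C|t|}\bigl(1+\|\nabla_xu_{0x}\|_{L^2}\bigr),
\end{equation}
where $C$ depends only on $a$, $b$, $N$ and $\|u_{0x}\|_{L^2}$.
\end{theorem}

Let us explain the difficulty. The quantity that controls $\|\nabla_xu_x\|_{L^2}^2$ in \cite{O3} is not conserved when $\nabla R\neq0$. Its time derivative contains
\[
\int_\TT g\bigl((\nabla_{u_x}R)(u_x,\nabla_xu_x)u_x,\nabla_xu_x\bigr)dx .
\]
On $\TT$ there is no local smoothing to absorb this term. It is already quadratic in $\nabla_xu_x$, so an estimate that loses any positive power of the frequency leads to a superlinear differential inequality. We therefore prove $L^5$ estimates without loss, with constants that depend on the solution only through its energy.

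\begin{theorem}\label{nonlinear}
Let $N,a,b$ be as in Theorem~\ref{main}, and let $2\leqslant p<6$ and $0<T\leqslant1$. Every smooth solution of \eqref{pde}--\eqref{data} on $[0,T]\times\TT$ satisfies
\[
\|u_x\|_{L^p([0,T]\times\TT)}\leqslant C,\qquad
\|\nabla_xu_x\|_{L^p([0,T]\times\TT)}\leqslant C\Bigl(1+\sup_{[0,T]}\|\nabla_xu_x\|_{L^2}\Bigr),
\]
where $C$ depends only on $a$, $b$, $p$, $N$ and $\|u_{0x}\|_{L^2}$.
\end{theorem}

To estimate the part of $u_x$ at frequency $\lambda$, we smooth $u(t)$ by the harmonic map heat flow up to time $\lambda^{-2}$ and use a frame along the smoothed curve. A closed curve has no parallel frame in general. Its holonomy varies in time, and its values at different times need not commute. This leaves a second-order term which is too large to be treated as an error. The following estimate allows us to keep it in the linear operator.

\begin{theorem}\label{linear}
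Let $2\leqslant p<6$ and $\lambda\geqslant1$, and let $\Theta(t)$ be a measurable family of Hermitian $n\times n$ matrices of norm at most one. Suppose that
\begin{equation}\label{airy}
w_t=w_{xxx}+3\ii\,\Theta(t)w_{xx}\quad\text{in}\quad\RR\times\TT
\end{equation}
and that the spatial frequencies of $w$ lie in $\lambda/2\leqslant|\xi|\leqslant2\lambda$. Then
\[
\|w\|_{L^p(I\times\TT)}\leqslant C(p,n)\,\lambda^{-1/p}\|w(0)\|_{L^2}
\]
for every interval $I$ of length at most $1/\lambda$.
\end{theorem}

Whether the Schr\"odinger equation on $\TT$ satisfies $L^p$ estimates without loss for $4<p<6$ was a question of Bourgain \cite{Bourgain}. It was recently answered by Deng, Fan, Guo, Guo and Luo \cite{DFGGL}; see \cite{LY,PD} for related decoupling inequalities. These results concern functions whose space-time spectrum lies on or very near a fixed curve, which is not the case for \eqref{airy}. We use only the approximate spectral localization of Hermitian products of solutions, in which the large part of $\Theta$ cancels. Two ideas in our argument are taken from Cushman, Demeter and Wu \cite{CDW}: frequencies are grouped by their weight instead of their diameter, and squared moduli are separated by projections onto sectors. The second idea is related to the high-low method of \cite{GMW}.

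The nonlinear argument also has predecessors. The heat flow as a geometric frequency decomposition is due to Tao \cite{Tao}. Strichartz estimates on frequency-dependent time intervals appear in \cite{BGT}, and Molinet \cite{Molinet} obtained a priori bounds at the $L^2$ level for the periodic modified KdV equation. Our modified energies combine those of \cite{O3} with a local version of the gauge transformation of \cite{CO}.

The paper is organized as follows. Section~\ref{sec:pre} fixes notation and lists the results we quote. Section~\ref{sec:lin} proves Theorem~\ref{linear}. Section~\ref{sec:heat} studies the smoothed curves, and Section~\ref{sec:gauge} proves Theorem~\ref{nonlinear}. Section~\ref{sec:energy} contains the energy estimates, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{sec:pre}
We use the following local theory.

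\begin{proposition}[{\cite[Theorem 1]{CO}, \cite[Theorem 1.1]{O1}}]\label{local}
Let $a\neq0$. Put $m_0=2$ if $N$ is K\"ahler and $m_0=4$ otherwise. For $m\geqslant m_0$ and $u_0\in H^{m+1}(\TT;N)$, the problem \eqref{pde}--\eqref{data} has a solution in $C([-T,T];H^{m+1})$, where $T>0$ depends on the data only through $\|u_{0x}\|_{H^{m_0}}$. Solutions are unique in $L^\infty_tH^{m+1}\cap C_tH^m$.
\end{proposition}

The last class is the one in which those papers prove uniqueness, before they recover continuity in $H^{m+1}$.

Our a priori estimates use only that $J$ is a smooth skew-symmetric $(1,1)$-tensor field. After rescaling $t$ and replacing $(J,b)$ by $(J/a,b/a)$, we may therefore assume $a=1$. The reflection $(t,x)\mapsto(-t,-x)$ only changes the sign of $J$, so we consider $t\geqslant0$. We write
\[
q=u_x,\qquad q_j=\nabla_x^jq,\qquad \br{q}=1+|q|,\qquad\|\cdot\|_\rho=\|\cdot\|_{L^\rho}.
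\]
A prime on a tensor field along a curve denotes its covariant $x$-derivative; for instance $J'=\nabla_qJ$ along $u$. Our sign convention is $[\nabla_t,\nabla_x]=R(u_t,u_x)$. The energy is conserved because
\[
\frac12\frac d{dt}\|q\|_2^2=-\int_\TT g\bigl(q_2+Jq_1+b|q|^2q,\,q_1\bigr)dx=0 .
\]
From Section~\ref{sec:heat} on, the constants in $\lesssim$ and $O(\cdot)$ may depend on $N,J,b$, the exponents, and an upper bound for $\|q\|_2$.

Let $P_\lambda$, $\lambda=1,2,4,\dots$, be smooth Littlewood--Paley projections on $\TT$, and put $\|f\|_{B_\rho}^2=\sum_\lambda\|P_\lambda f\|_\rho^2$. We recall the standard inequalities
\begin{equation}\label{besov}
\begin{gathered}
\|f\|_\rho\lesssim\|f\|_{B_\rho}\quad(2\leqslant\rho<\infty),\qquad
\|f\|_{B_\rho}\lesssim\|f\|_\rho\quad(1<\rho\leqslant2),\\
\int_0^1\|\p_xe^{s\p_x^2}f\|_\rho^2\,ds\lesssim\|f\|_{B_\rho}^2 .
\end{gathered}
\end{equation}
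We also quote four classical theorems.
\begin{itemize}
\item Journ\'e \cite{Journe}: if $P_j$ are the Fourier projections onto disjoint rectangles in $\RR^2$ with sides parallel to the axes, then $\|(\sum|P_jf|^2)^{1/2}\|_\rho\lesssim\|f\|_\rho$ for $2\leqslant\rho<\infty$.
\item Maximal regularity \cite{HP}: $G\mapsto\p_x^2\int_0^se^{(s-s')\p_x^2}G(s')ds'$ is bounded on $L^2(0,1;L^\rho(\TT))$ for $1<\rho<\infty$.
\item Fefferman--Stein \cite{FS}: the Hardy--Littlewood maximal operator $\mathcal M$ in $t$ is bounded on $L^{\rho_1}_t(L^{\rho_2})$ for $1<\rho_1,\rho_2<\infty$.
\item Christ--Kiselev \cite{CK}: an integral operator bounded from $L^{\rho_1}_t$ to $L^{\rho_2}_t$, with values in Banach spaces and $\rho_1<\rho_2$, stays bounded when its kernel is restricted to $t'<t$.
\end{itemize}

\section{A Strichartz estimate with holonomy}\label{sec:lin}
In this section we prove Theorem~\ref{linear}. By H\"older's inequality we may assume $4<p<6$. Fix $\alpha$ and $\rho\in(p/2,\infty)$ such that
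\begin{equation}\label{alpha}
\frac13<\alpha<\frac2p,\qquad\frac2p=\frac{2\alpha}2+\frac{1-2\alpha}\rho .
\end{equation}
We treat positive and negative frequencies separately. After reflections, a translation and a rescaling of time, which replace $\Theta$ by another family of the same kind, the Fourier coefficients satisfy
\begin{equation}\label{ode}
\dot c_\xi=\ii\lambda^{-1}\bigl(\xi^3+3\xi^2\Theta(t)\bigr)c_\xi,\qquad\xi\in\Lambda=\ZZ\cap[\lambda/2,2\lambda],
\end{equation}
and $I\subset[0,1]$. For $S\subset\Lambda$ put
\[
f_\xi=\frac{c_\xi(t)e^{\ii\xi x}}{\cosh t},\qquad f_S=\sum_{\xi\in S}f_\xi,\qquad\mu(S)=\sum_{\xi\in S}|c_\xi|^2 .
\]
The mass $\mu(S)$ is independent of $t$. All norms in this section are taken over $\RR\times\TT$. With $\lambda$ and $\Theta$ fixed, let $K\geqslant2$ be the least number such that
\begin{equation}\label{K}
\|f_S\|_p\leqslant K\mu(S)^{1/2}
\end{equation}
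for all $S$ and all solutions of \eqref{ode}. It is finite, since
\begin{equation}\label{trivial}
\|f_S\|_p^2\lesssim\#S\cdot\mu(S).
\end{equation}
We have to show that $K\lesssim1$. We normalize $\mu(\Lambda)=1$.

Let $(\tau,k)$ be the variables dual to $(t,x)$. For an interval $\Sigma\subset\RR$ let $\Pi_\Sigma$ be the Fourier projection onto $\{k\ne0,\ \tau/k\in\Sigma\}$. It is built from the Hilbert transform in $x$ and from Hilbert transforms in $t$ conjugated by shears $(t,x)\mapsto(t,x+ct)$. Hence it is bounded on $L^{p/2}$ and $L^\rho$, uniformly in $\Sigma$. Put
\[
\omega(\xi,\eta)=\lambda^{-1}(\xi^2+\xi\eta+\eta^2).
\]
On $[\lambda/2,2\lambda]^2$ both partial derivatives of $\omega$ lie in $[1,6]$. In particular $(\xi,\eta)\mapsto(\xi-\eta,\omega)$ is bi-Lipschitz there, with absolute constants.

The first lemma says that the Hermitian product $\br{f_\xi,f_\eta}$ lives near $\tau/k=\omega(\xi,\eta)$, whatever $\Theta$ is.

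\begin{lemma}\label{tail}
Let $\ell\geqslant1$, and let $S,S'\subset\Lambda$ lie within distance $\ell$ of $\xi_0,\eta_0\in\Lambda$ respectively. Put $\omega_0=\omega(\xi_0,\eta_0)$ and $\Sigma=[\omega_0-24\ell,\omega_0+24\ell]$. Then
\[
\|(\Pi_\RR-\Pi_\Sigma)\br{f_S,f_{S'}}\|_{p/2}\lesssim\ell^{-1}\|f_S\|_p\|f_{S'}\|_p .
\]
\end{lemma}

\begin{proof}
Let $k=\xi-\eta\neq0$. Since $\Theta$ is Hermitian, \eqref{ode} gives
\begin{gather*}
\bigl(\p_t-\ii k\omega(\xi,\eta)\bigr)\br{f_\xi,f_\eta}=\ii k\,h_{\xi\eta},\\
h_{\xi\eta}=\frac{3(\xi+\eta)}\lambda\br{\Theta f_\xi,f_\eta}+\frac{2\ii\tanh t}k\br{f_\xi,f_\eta}.
\end{gather*}
Take the Fourier transform and expand $(\tau/k-\omega)^{-1}$ in powers of $\omega-\omega_0$. This yields
\[
(\Pi_\RR-\Pi_\Sigma)\br{f_S,f_{S'}}
=\sum_{j\geqslant0}\mathcal T_j\sum_{\xi\in S,\ \eta\in S',\ \xi\ne\eta}(\omega-\omega_0)^jh_{\xi\eta},
\]
where $\mathcal T_j$ has the symbol $(\tau/k-\omega_0)^{-j-1}$ on $\{k\neq0,\ \tau/k\notin\Sigma\}$ and zero elsewhere. As a function of $\tau/k$ this symbol has total variation $4(24\ell)^{-j-1}$. So $\mathcal T_j$ is a superposition of the projections $\Pi_{(y,\infty)}$ and has norm $\lesssim(24\ell)^{-j-1}$ on $L^{p/2}$. Next,
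\[
\omega-\omega_0=(\xi-\xi_0)\frac{\xi+\xi_0+\eta}\lambda+(\eta-\eta_0)\frac{\eta+\eta_0+\xi_0}\lambda .
\]
By Bernstein's inequality, the multipliers $\xi-\xi_0$ and $\xi/\lambda$ have $L^p$ norms at most $\ell$ and $2$ on functions with spatial spectrum in $S$, and likewise for $\eta$. The multiplier $1/k$ is bounded on $L^{p/2}$. Hence the inner sum has $L^{p/2}$ norm $\lesssim(12\ell)^j\|f_S\|_p\|f_{S'}\|_p$. It remains to sum over $j$.
\end{proof}

\begin{lemma}\label{square}
Let the sets $S_i\subset\Lambda$ have disjoint convex hulls, with $\mu(S_i)\leqslant\delta$ and $\sum\mu(S_i)\leqslant M$. Then
\[
\Bigl\|\sum_i|f_{S_i}|^2\Bigr\|_{p/2}\lesssim K+K^2\delta^\alpha M^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
By \eqref{trivial}, the sets of diameter at most $K$ contribute $O(K)$, and we discard them. Let $[\xi_i,\xi_i']$ be the convex hull of $S_i$. The intervals
\[
\Sigma_i=[\omega(\xi_i,\xi_i)-24K,\ \omega(\xi_i',\xi_i')+24K]
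\]
then have bounded overlap. Therefore $(h_i)\mapsto\sum\Pi_{\Sigma_i}h_i$ maps $\ell^2L^2$ to $L^2$. It also maps $\ell^1L^\rho$ to $L^\rho$. Interpolating according to \eqref{alpha} and using \eqref{K}, we get
\[
\Bigl\|\sum_i\Pi_{\Sigma_i}|f_{S_i}|^2\Bigr\|_{p/2}
\lesssim K^2\Bigl(\sum_i\mu(S_i)^{\frac1{1-\alpha}}\Bigr)^{1-\alpha}
\leqslant K^2\delta^\alpha M^{1-\alpha}.
\]
The zero modes $(1-\Pi_\RR)|f_{S_i}|^2=\mu(S_i)/\cosh^2t$ contribute $O(1)$. So it suffices to prove
\begin{equation}\label{tail2}
\|(\Pi_\RR-\Pi_{\Sigma_i})|f_{S_i}|^2\|_{p/2}\lesssim K\mu(S_i).
\end{equation}
Let $d(Q)$ be the distance from a square $Q$ to the pair of points $(\xi_i,\xi_i)$, $(\xi_i',\xi_i')$. Tile the plane by the maximal dyadic squares of side $\ell\leqslant\max\{K,d(Q)/24\}$. Their sides are at least $K/2$, and there are $O(1)$ squares of each size. Suppose that a tile $Q$ contains $(\xi_0,\eta_0)\in S_i\times S_i$. Then $\omega_0$ lies between $\omega(\xi_i,\xi_i)$ and $\omega(\xi_i',\xi_i')$, at distance at least $d(Q)$ from both. The interval $\Sigma$ of Lemma~\ref{tail} is thus contained in $\Sigma_i$, and the pairs in $Q\cap(S_i\times S_i)$ contribute $O(\ell^{-1}K^2\mu(S_i))$ to \eqref{tail2}. Summing over the tiles proves \eqref{tail2}.
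\end{proof}

\begin{lemma}\label{rect}
Let $c\in\RR$. Let $F_1,\dots,F_L$ have spectra in sets $\mathcal R_1,\dots,\mathcal R_L$ which are products of intervals in the coordinates $(\tau-ck,k)$. If each $\mathcal R_j$ meets $O(1)$ of the others, then
\[
\Bigl\|\sum F_j\Bigr\|_{p/2}\lesssim L^{1/2-\alpha}\Bigl\|\Bigl(\sum|F_j|^2\Bigr)^{1/2}\Bigr\|_{p/2}.
\]
\end{lemma}

\begin{proof}
After a shear and a splitting into $O(1)$ families, $c=0$ and the rectangles are disjoint. Let $P_j$ be the corresponding projections. Journ\'e's inequality holds on $\RR\times\TT$ as well. To see this, give the $k$-intervals half-integer endpoints and multiply by a Schwartz function of $x$ which has spectrum in $(-1/2,1/2)$ and no zero in $[0,2\pi]$. Thus, for any signs $\epsilon_j$, the operator $\sum\epsilon_jP_j$ has norm $\lesssim L^{1/2}$ on $L^\rho$. Its norm on $L^2$ is at most one, so its norm on $L^{p/2}$ is $\lesssim L^{1/2-\alpha}$. It maps $\sum\epsilon_jF_j$ to $\sum F_j$, and Khinchine's inequality finishes the proof.
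\end{proof}

Let $\kappa\geqslant4$ be a large absolute constant, to be fixed in the next proof. We call a family of dyadic intervals of integers \emph{separated} if $\dist(W,W')\geqslant\kappa\max\{|W|,|W'|\}$ for any two distinct members.

\begin{lemma}\label{separated}
There is $\epsilon=\epsilon(p)>0$ with the following property. Let $\nu\geqslant2$ be a power of two with $\nu^{10}\leqslant K$. Let $\mathcal W$ be a separated family of at most $2\nu$ dyadic intervals $W\subset\Lambda$ with $|W|\geqslant K$ and $\mu(W)\leqslant1/\nu$. Then
\[
\Bigl\|\sum_{W\in\mathcal W}f_W\Bigr\|_p\lesssim\nu^{-\epsilon}K .
\]
\end{lemma}

\begin{proof}
Number the intervals from left to right, adding empty sets until there are $2^H=2\nu$ of them. A \emph{block of height $h$} is the union of the members whose numbers fill a dyadic interval of length $2^h$. Its mass is at most $M_h=2^h/\nu$. Fix a block $B$ of height $h\geqslant1$, with left half $B'$ and right half $B''$. We claim that
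\begin{equation}\label{bilinear}
\|\br{f_{B'},f_{B''}}\|_{p/2}\lesssim h^32^{-\beta h}K^2M_h,\qquad\beta=\frac{3\alpha-1}2>0 .
\end{equation}

\emph{Step 1: squares.} For members $W\subset B'$ and $W'\subset B''$, take the dyadic square $Q=I\times I'$ of side $\ell=\max\{|W|,|W'|\}$ that contains $W\times W'$. One side of $Q$ is a member of $\mathcal W$, and each side contains a member. Hence no such square strictly contains another, and distinct squares are disjoint. Put $S=I\cap B'$ and $S'=I'\cap B''$. One of these sets is a single member of length $\ell$, and the other is a union of consecutive members. We have
\[
\br{f_{B'},f_{B''}}=\sum_Q\br{f_S,f_{S'}},
\]
with at most $4^h$ terms. For each $Q$ choose $(\xi_0,\eta_0)\in S\times S'$, and put $F_Q=\Pi_\Sigma\br{f_S,f_{S'}}$ with $\Sigma$ as in Lemma~\ref{tail}. Since $\ell\geqslant K$,
\begin{equation}\label{FQ}
\|F_Q-\br{f_S,f_{S'}}\|_{p/2}\lesssim KM_h .
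\end{equation}

\emph{Step 2: rectangles.} Choose $\xi_*$ between $B'$ and $B''$, and put $c=\omega(\xi_*,\xi_*)$. With $d=\eta_0-\xi_0\geqslant\kappa\ell$ we have $|\omega_0-c|\leqslant6d$. Writing $\tau-ck=k(\tau/k-c)$, we see that the spectrum of $F_Q$ lies in
\[
\mathcal R_Q=\bigl\{|k+d|\leqslant2\ell,\quad|\tau-ck+d(\omega_0-c)|\leqslant50\ell d\bigr\}.
\]
Suppose that $\mathcal R_Q$ meets $\mathcal R_{\tilde Q}$, where $\tilde\ell\leqslant\ell$. The first condition gives $|d-\tilde d|\leqslant4\ell$, and the second then gives $|\omega_0-\tilde\omega_0|\lesssim\ell$. By the bi-Lipschitz property,
\[
|\xi_0-\tilde\xi_0|+|\eta_0-\tilde\eta_0|\leqslant C_1\ell
\]
with $C_1$ independent of $\kappa$. We fix $\kappa>C_1$. If, say, $S$ is the single member of length $\ell$, separation forces $\tilde\xi_0\in S$. Then $S\subset\tilde S$, so $\tilde\ell=\ell$. It follows that each $\mathcal R_Q$ meets $O(1)$ of the others.

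\emph{Step 3: summation.} Let $G_i$ be the sum of $|f_{\tilde B}|^2$ over the blocks $\tilde B\subset B$ of height $i$. By Lemma~\ref{square} and $K\geqslant\nu$,
\[
\|G_i\|_{p/2}\lesssim2^{-(h-i)\alpha}K^2M_h .
\]
For $0\leqslant j<h$ let $\mathcal Q_j$ be the set of squares for which $S\times S'$ consists of at least $2^j$ and fewer than $2^{j+1}$ products $W\times W'$. By disjointness, $\#\mathcal Q_j\leqslant2^{2h-j}$. For $Q\in\mathcal Q_j$, one of $S,S'$ is a block of height zero, and the other is a disjoint union of at most $2h$ blocks of heights at most $j$. Distinct squares give distinct pairs of blocks, so
\[
\sum_{Q\in\mathcal Q_j}|f_S|^2|f_{S'}|^2\lesssim h\,G_0\sum_{i\leqslant j}G_i .
\]
Lemma~\ref{rect} and \eqref{FQ} now yield
\[
\Bigl\|\sum_{Q\in\mathcal Q_j}\br{f_S,f_{S'}}\Bigr\|_{p/2}
\lesssim h^2\,2^{(2h-j)(\frac12-\alpha)}\,2^{-(2h-j)\frac\alpha2}K^2M_h+8^hKM_h .
\]
The two powers of two in the first term multiply to $2^{-(2h-j)\beta}$. The second term is $O(2^{-2h}K^2M_h)$ because $K\geqslant\nu^{10}$. Summing over $j$ proves \eqref{bilinear}.

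Finally, let $h_0=\lfloor H/2\rfloor$ and expand
\[
\Bigl|\sum_Wf_W\Bigr|^2=\sum_{B\text{ of height }h_0}|f_B|^2+2\operatorname{Re}\sum_{h>h_0}\ \sum_{B\text{ of height }h}\br{f_{B'},f_{B''}} .
\]
There are $2/M_h$ blocks of height $h$. By Lemma~\ref{square} and \eqref{bilinear}, the $L^{p/2}$ norm of the right side is $\lesssim K^2\bigl(2^{-\alpha H/2}+\sum_{h>h_0}h^32^{-\beta h}\bigr)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $\nu_0$ be a large power of two, to be chosen depending only on $p$ and $n$. We may assume $K\geqslant\nu_0^{120}$. Choose a set $\mathcal E\subset\Lambda$ of $O(\nu_0)$ points, containing the endpoints of $\Lambda$, such that each gap between consecutive points of $\mathcal E$ has mass at most $1/\nu_0$.

Consider the maximal dyadic intervals $W\subset\Lambda$ with $\dist(W,\mathcal E)\geqslant4\kappa|W|$, and keep those with $|W|\geqslant K$. They satisfy $|W|\sim\dist(W,\mathcal E)$. If $\dist(W,W')<\kappa\max\{|W|,|W'|\}$, then $|W|\sim|W'|$. Hence these intervals can be divided into $O(1)$ separated families. We split $f_\Lambda$ into three parts.

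The $O(\nu_0K)$ frequencies not covered by the intervals contribute $O((\nu_0K)^{1/2})$ to $\|f_\Lambda\|_p$, by \eqref{trivial}.

Next take the intervals with $\mu(W)\leqslant\nu_0^{-12}$. Those in one gap form $O(1)$ lacunary families about its endpoints. The Littlewood--Paley inequality in $x$ and Lemma~\ref{square} bound their contribution by
\[
C\Bigl\|\sum|f_W|^2\Bigr\|_{p/2}^{1/2}\lesssim K^{1/2}+\nu_0^{-6\alpha}K\leqslant K^{1/2}+\nu_0^{-2}K .
\]
There are $O(\nu_0)$ gaps.

Each remaining interval satisfies $1/(2\nu)<\mu(W)\leqslant1/\nu$ for a power of two $\nu\in[\nu_0,\nu_0^{12}]$, and there are at most $2\nu$ intervals for each $\nu$. By Lemma~\ref{separated} they contribute $O(\nu_0^{-\epsilon}K)$ in total.

Taking the supremum over all normalized solutions, we obtain
\[
K\leqslant C\nu_0K^{1/2}+C(\nu_0^{-1}+\nu_0^{-\epsilon})K .
\]
For large $\nu_0$ the last term is absorbed, and $K\lesssim1$ follows.
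\end{proof}

\section{Parabolic regularization}\label{sec:heat}
Let $u$ be a smooth solution on $[0,T]\times\TT$, and fix $5<p<6$. For $\sigma=0,1$ we regard $q_\sigma$ as an $\RR^d$-valued function and put
\[
X_\sigma(t)=1+\|q_\sigma(t)\|_{B_p},\qquad Y_\sigma(t)=1+\|q_\sigma(t)\|_2 .
\]
Then $Y_0\lesssim1$ and $\|q\|_\infty^2\lesssim Y_1\lesssim X_1$. Let $v(s,t,x)$ solve
\[
v_s=\nabla_xv_x,\qquad v(0,t,x)=u(t,x).
\]
The heat flow of closed curves is global and smooth \cite{Ott}, and it depends smoothly on the parameter $t$. In this section and the next, tensors and covariant derivatives are taken along $v$. Put $\psi=v_x$, $\psi_j=\nabla_x^j\psi$, and
\[
\LL Z=\nabla_sZ-\nabla_x^2Z-R(Z,\psi)\psi .
\]
This is the linearization of the heat flow, so $\LL\psi=\LL\psi_1=\LL v_t=0$. Commuting derivatives gives
\begin{equation}\label{comm}
\LL\nabla_xZ=\nabla_x\LL Z+O\bigl((|\psi||\psi_1|+|\psi|^3)|Z|\bigr).
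\end{equation}

For $0<s\leqslant1$ we have
\begin{equation}\label{sup}
\|\psi\|_\infty\lesssim\min\{s^{-1/4},Y_1^{1/2}\},\qquad
\|\psi_1\|_\infty\lesssim\min\{s^{-3/4},s^{-1/4}Y_1\}.
\end{equation}
Indeed, $|\psi|$ is a subsolution of the heat equation, which gives the first bound. Then $|\psi_1|$ is a subsolution with the integrable potential $Cs^{-1/2}$, so $\|\psi_1(s)\|_\infty\lesssim(s-s')^{-1/4}\|\psi_1(s')\|_2$ for $s'<s$. We may take $s'=0$. Since $\int_0^1\|\psi_1\|_2^2ds\leqslant\|q\|_2^2$, we may also take $s'<s/2$ with $\|\psi_1(s')\|_2\lesssim s^{-1/2}$.

Below, $t$ is fixed, and norms in $s$ are taken over $(0,s_0)$. The small number $s_0\in(0,1)$ depends on the solution only through the bound for its energy.

\begin{lemma}\label{heat}
\textup{(i)} For $\sigma=0,1$, $\rho\in\{2,p\}$ and $0<s<s_0$,
\begin{gather}
\|\psi_\sigma(s)-e^{s\p_x^2}q_\sigma\|_\rho\lesssim s^{1/4}\|q_\sigma\|_\rho,\label{close}\\
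\|\psi_\sigma\|_{L^\infty_sL^\rho}+\|\psi_{\sigma+1}\|_{L^2_sL^\rho}\lesssim\|q_\sigma\|_{B_\rho}.\label{psi}
\end{gather}
\textup{(ii)} If $1<r\leqslant2$ and $\LL Z=F+\nabla_xG$, then
\[
\|Z\|_{L^6_sL^r}+\|\nabla_xZ\|_{L^2_sL^r}\lesssim\|Z(0)\|_r+\|F\|_{L^1_sL^r}+\|G\|_{L^2_sL^r}.
\]
\end{lemma}

\begin{proof}
Express covariant derivatives through the second fundamental form of $N\subset\RR^d$. By \eqref{sup}, $\nabla_xZ=Z_x+O(s^{-1/4}|Z|)$ and
\begin{equation}\label{flat}
\LL Z=Z_s-Z_{xx}+O\bigl(s^{-1/4}|Z_x|+s^{-3/4}|Z|\bigr).
\end{equation}

(i) Let $Z=\psi_\sigma$, $\tilde Z=Z-e^{s\p_x^2}q_\sigma$ and $A=\sup_{s<s_0}(\|Z\|_\rho+s^{1/2}\|Z_x\|_\rho)$. Duhamel's formula gives
\[
\|\tilde Z\|_\rho+s^{1/2}\|\tilde Z_x\|_\rho
\lesssim A\int_0^s\Bigl(1+\frac{s^{1/2}}{(s-s')^{1/2}}\Bigr)\frac{ds'}{(s')^{3/4}}\lesssim s^{1/4}A .
\]
For small $s_0$ we get $A\lesssim\|q_\sigma\|_\rho$, and \eqref{close} follows. So does \eqref{psi}, by \eqref{besov} and because $s^{-1/4}\in L^2_s$.

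(ii) Consider first the equation $Z_s-Z_{xx}=F+G_x$. The $L^6_sL^r$ bound follows from Young's inequality, since $s^{-1/2}\in L^{3/2}_s$. The bound for $Z_x$ follows from \eqref{besov} and Minkowski's inequality for the terms $Z(0)$ and $F$, and from maximal regularity for $G$. In the covariant equation, $\nabla_xG-G_x$ can be included in $F$. The error in \eqref{flat} has $L^1_sL^r$ norm
\[
\lesssim s_0^{1/4}\|Z_x\|_{L^2_sL^r}+s_0^{1/12}\|Z\|_{L^6_sL^r}
\]
and is absorbed. Finally $\|\nabla_xZ-Z_x\|_{L^2_sL^r}\lesssim\|Z\|_{L^6_sL^r}$, since $s^{-1/4}\in L^3_s$.
\end{proof}

The next lemma shows that the smoothed curves solve the dispersive equation up to an error which behaves like a cubic expression in $q$ without derivatives.

\begin{lemma}\label{defect}
Let $e=v_t-\psi_2-J\psi_1$ and $r=p/3$. Then
\[
\|e\|_{L^6_sL^r}+\|\nabla_xe\|_{L^2_sL^r}\lesssim X_0^3,\qquad
\|\nabla_x^2e\|_{L^2_sL^r}\lesssim X_0^3X_1 .
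\]
\end{lemma}

\begin{proof}
By \eqref{pde}, $e=b|q|^2q$ at $s=0$. By \eqref{comm}, $\LL\psi_2=O(|\psi||\psi_1|^2+|\psi|^3|\psi_1|)$. Since $\nabla_sJ-J''=O(|\psi|^2)$, we also have $\LL(J\psi_1)=-2J'\psi_2+O(|\psi|^2|\psi_1|)$. Hence
\begin{align}
\LL e&=2J'\psi_2+O\bigl(|\psi||\psi_1|^2+\br\psi^3|\psi_1|\bigr)\label{Le1}\\
&=2\nabla_x(J'\psi_1)+O\bigl(\br\psi|\psi_1|^2+\br\psi^3|\psi_1|\bigr).\label{Le2}
\end{align}
By \eqref{psi}, $\|J'\psi_1\|_{L^2_sL^r}\lesssim X_0^2$. The remainder in \eqref{Le2} is $O(X_0^3)$ in $L^1_sL^r$; in its last term we bound one factor $\br\psi$ by $Cs^{-1/4}$. Lemma~\ref{heat}(ii) gives the first estimate.

For the second, apply Lemma~\ref{heat}(ii) to $Z=\nabla_xe$, using \eqref{comm} with $G=\LL e$. By \eqref{Le1}, \eqref{psi} and $\|\psi\|_\infty^2\lesssim X_1$,
\[
\|Z(0)\|_r+\|G\|_{L^2_sL^r}\lesssim X_0^2X_1 .
\]
By \eqref{sup}, the remainder in \eqref{comm} is $O(s^{-1/2}X_1|e|)$. This is $O(X_0^3X_1)$ in $L^1_sL^r$.
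\end{proof}

\section{Gauge transformation and proof of Theorem~\ref{nonlinear}}\label{sec:gauge}
On the complexification of $v^{-1}TN$ we introduce the Hermitian connection
\[
D_x=\nabla_x+\tfrac13J,\qquad D_t=\nabla_t+\Gamma,\qquad\Gamma=R(\psi_1,\psi)+\tfrac13\nabla_{\psi_1}J .
\]
The first correction absorbs the Schr\"odinger term of the equation. The second removes the leading part of the curvature $\Omega=[D_t,D_x]$.

\begin{lemma}\label{connection}
With $r=p/3$ and $\sigma=0,1$,
\[
\|\Omega\|_{L^2_sL^1}\lesssim X_0^3,\qquad\|(D_t-D_x^3)\psi_\sigma\|_{L^2_sL^r}\lesssim X_0^3X_\sigma .
\]
\end{lemma}

\begin{proof}
We have $\Omega=R(v_t,\psi)+\frac13\nabla_{v_t}J-\Gamma'-\frac13[J,\Gamma]$. Since $R(\psi_1,\psi_1)=0$,
\[
\Gamma'=R(\psi_2,\psi)+\tfrac13\nabla_{\psi_2}J+O(\br\psi^2|\psi_1|).
\]
Substituting $v_t=\psi_2+J\psi_1+e$, we get $|\Omega|\lesssim\br\psi^2|\psi_1|+s^{-1/4}|e|$. The first bound follows from \eqref{psi} and Lemma~\ref{defect}. Next,
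\begin{gather*}
\nabla_t\psi=\nabla_xv_t,\qquad\nabla_t\psi_1=\nabla_x^2v_t+R(v_t,\psi)\psi,\\
D_x^3Z=\nabla_x^3Z+J\nabla_x^2Z+O\bigl(\br\psi|\nabla_xZ|+(|\psi_1|+\br\psi^2)|Z|\bigr).
\end{gather*}
The terms $\psi_{\sigma+3}$ and $J\psi_{\sigma+2}$ cancel, and there remains
\[
|(D_t-D_x^3)\psi_\sigma|\lesssim|\nabla_x^{\sigma+1}e|+\br\psi^2|\psi_{\sigma+1}|
+\bigl(\br\psi|\psi_1|+\br\psi^2\bigr)|\psi_\sigma|+\sigma|\psi|^2|e| .
\]
Now use Lemma~\ref{defect}, \eqref{psi} and $\|\psi\|_\infty^2\lesssim X_1$.
\end{proof}

We would like a periodic frame in which $D_x$ has coefficients independent of $x$. This calls for a logarithm of the holonomy, and a bounded one cannot in general be chosen continuously in $t$. We use two branches at once and double the number of components.

\begin{lemma}\label{frame}
Let $n=\dim_\RR N$. There are linear isometries $U(s,t,x)$ of $T_vN\otimes\CC$ into $\CC^{2n}$, smooth and periodic in $x$, and Hermitian matrices $\Theta(s,t)$ of norm at most one, such that
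\[
UD_xZ=(\p_x+\ii\Theta)UZ,\qquad|\p_t(UZ)-UD_tZ|\lesssim\|\Omega(s,t)\|_1|Z|
\]
for all sections $Z$. The adjoint $U^*$, regarded as a $d\times2n$ matrix, satisfies $|\p_xU^*|\lesssim\br\psi$.
\end{lemma}

\begin{proof}
Lift the bundle to $x\in\RR$. Choose a unitary trivialization $E$ at $t=x=0$, smoothly in $s$. Extend it by parallel transport, first in $t$ along $x=0$ and then in $x$. Then $ED_xE^{-1}=\p_x$ and $ED_tE^{-1}=\p_t-\mathcal A$, where $\mathcal A|_{x=0}=0$ and $\p_x\mathcal A=E\Omega E^{-1}$. So $|\mathcal A|\leqslant\|\Omega\|_1$ for $0\leqslant x\leqslant2\pi$. We have $E(x+2\pi)=HE(x)$ with a unitary matrix $H(s,t)$, and $\p_tH=\mathcal A|_{x=2\pi}H$.

Choose smooth real functions $\chi_j,\vartheta_j$ ($j=1,2$) on the unit circle such that $\chi_1^2+\chi_2^2=1$, $|\vartheta_j|\leqslant1$, and $e^{2\pi\ii\vartheta_j(z)}=z$ on the support of $\chi_j$. Put
\[
U=\bigl(e^{-\ii x\vartheta_j(H)}\chi_j(H)E\bigr)_{j=1,2},\qquad
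\Theta=\operatorname{diag}\bigl(\vartheta_1(H),\vartheta_2(H)\bigr).
\]
Then $U$ is periodic and isometric, and it intertwines $D_x$ with $\p_x+\ii\Theta$. For a smooth function $\varphi$ on the circle, Fourier expansion gives $|\p_t\varphi(H)|\leqslant\sum_k|k\hat\varphi(k)|\,|\p_tH|$. This proves the bound for the time derivative. The last assertion holds because the columns of $E^{-1}$ are $D_x$-parallel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonlinear}]
Let $5\leqslant p_0<p<6$. By \eqref{besov} and H\"older's inequality it suffices to prove, for $T\leqslant1$, that
\begin{equation}\label{goal}
\|X_\sigma\|_{L^{p_0}(0,T)}\lesssim\bar Y_\sigma:=\sup_{[0,T]}Y_\sigma,\qquad\sigma=0,1.
\end{equation}

\emph{Step 1: the gauged equation.} Put $w=U\psi_\sigma$, so that $|w|+|w_x|\lesssim|\psi_\sigma|+|\psi_{\sigma+1}|$. By Lemmas~\ref{connection} and \ref{frame} and by \eqref{psi},
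\[
w_t=w_{xxx}+3\ii\Theta w_{xx}+F,\qquad
\|F\|_{L^2_sL^{p'}}\lesssim X_0^3X_\sigma,\qquad\|w_x\|_{L^2_sL^2}\lesssim Y_\sigma .
\]
Here $p'=p/(p-1)<p/3$, and $F$ includes the terms of $(\p_x+\ii\Theta)^3w$ of order at most one. For $s\in(0,s_0)$ let $\lambda$ be the dyadic number with $\lambda^{-2}\leqslant s<4\lambda^{-2}$, and define
\[
z_s(t)=\|P_\lambda w\|_p,\qquad y_s(t)=s^{1/2}(1+\|w_x\|_2),\qquad f_s(t)=s^{1/2}\|F\|_{p'} .
\]
We extend these functions by zero outside $[0,T]$, and write $\|\cdot\|_*$ for the norm of $L^2((0,s_0),ds/s)$. At each time,
\begin{equation}\label{three}
\|y\|_*\lesssim Y_\sigma,\qquad\|f\|_*\lesssim X_0^3X_\sigma,\qquad X_\sigma\lesssim Y_\sigma+\|z\|_* .
\end{equation}
Only the last bound needs an argument. Since $\|\p_xU^*\|_2\lesssim1$, the matrix $U^*$ is uniformly H\"older continuous of order $1/2$ in $x$. So $[P_\lambda,U^*]$ has norm $O(\lambda^{-1/2})$ on $L^p$. From $\psi_\sigma=U^*w$, $s\sim\lambda^{-2}$ and \eqref{close} we get
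\[
\|P_\lambda q_\sigma\|_p\lesssim\|P_\lambda e^{s\p_x^2}q_\sigma\|_p\lesssim z_s+\lambda^{-1/2}X_\sigma .
\]
Square this, average over $s\in[\lambda^{-2},4\lambda^{-2})$, and sum over $\lambda\geqslant\lambda_0$. For a large constant $\lambda_0$ the last term is absorbed. The frequencies below $\lambda_0$ contribute $O(Y_\sigma)$.

\emph{Step 2: the choice of time intervals.} Fix $s$. For an interval $I$ write $[h]_{I,\rho}=(|I|^{-1}\int_I|h|^\rho)^{1/\rho}$ and $\tau_I=\lambda|I|$. The propagator of \eqref{airy} is unitary and commutes with $P_\lambda$. If $I\subset[0,T]$, $\tau_I\leqslant1$ and $t_0\in I$, then Theorem~\ref{linear}, its dual and the Christ--Kiselev lemma give
\[
\|P_\lambda w\|_{L^p(I\times\TT)}\lesssim\lambda^{-1/p}\|P_\lambda w(t_0)\|_2+\lambda^{-2/p}\|F\|_{L^{p'}(I\times\TT)} .
\]
In terms of averages,
\begin{equation}\label{average}
[z_s]_{I,p}\lesssim\tau_I^{-1/p}\Bigl(\inf_Iy_s+\tau_I^{1/p'}[f_s]_{I,p'}\Bigr).
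\end{equation}
Among the intervals obtained from $[0,T]$ by repeated bisection, call $I$ \emph{good} if $\tau_I\leqslant1$ and $\tau_I^{1/p'}[f_s]_{I,p'}\leqslant\inf_Iy_s$. All sufficiently short intervals are good, so the maximal good intervals partition $[0,T]$.

Let $I$ be one of them and let $t\in I$. By \eqref{average},
\[
[z_s]_{I,p}\lesssim\tau_I^{-1/p}y_s(t).
\]
Either $\tau_I\geqslant T/2$, or $I$ has a parent which satisfies the first condition of goodness and violates the second. In the latter case \eqref{average} for the parent gives
\[
[z_s]_{I,p}\lesssim\tau_I^{1-2/p}f_s^\sharp(t),\qquad f_s^\sharp=(\mathcal Mf_s^{p'})^{1/p'} .
\]
The geometric mean of the two bounds with weights $1-\gamma$ and $\gamma=1/(p-1)$ does not contain $\tau_I$. In both cases, therefore,
\begin{equation}\label{stopped}
[z_s]_{I,p}\lesssim\inf_I\zeta_s,\qquad\zeta_s=T^{-1/p}y_s+y_s^{1-\gamma}(f_s^\sharp)^\gamma .
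\end{equation}

\emph{Step 3: summation over the scales.} Let $\rho=(p/2)'$ and $h(t)\geqslant0$. H\"older's inequality on each maximal good interval and \eqref{stopped} give
\[
\int_0^Tz_s^2h\,dt\lesssim\int_0^T\zeta_s^2\,(\mathcal Mh^\rho)^{1/\rho}dt .
\]
Integrate with respect to $ds/s$ and take the supremum over $h$ in the unit ball of $L^{(p_0/2)'}$. Since $(p_0/2)'>\rho$, the maximal theorem gives
\[
\bigl\|\|z\|_*\bigr\|_{L^{p_0}}\lesssim\bigl\|\|\zeta\|_*\bigr\|_{L^{p_0}}
\lesssim T^{1/p_0-1/p}\bar Y_\sigma+\bar Y_\sigma^{1-\gamma}\bigl\|\|f^\sharp\|_*\bigr\|_{L^{p_0/4}}^\gamma .
\]
In the last step we used H\"older's inequality, $\gamma<1/4$ and $T\leqslant1$. Both $2$ and $p_0/4$ exceed $p'$, so the Fefferman--Stein inequality allows us to replace $f^\sharp$ by $f$. With \eqref{three} we arrive at
\[
\|X_\sigma\|_{L^{p_0}}\lesssim\bar Y_\sigma+\bar Y_\sigma^{1-\gamma}\bigl(\|X_0\|_{L^{p_0}}^3\|X_\sigma\|_{L^{p_0}}\bigr)^\gamma .
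\]
All these norms are finite because $u$ is smooth. Since $4\gamma<1$ and $\bar Y_0\lesssim1$, the case $\sigma=0$ gives $\|X_0\|_{L^{p_0}}\lesssim1$. The case $\sigma=1$ then gives $\|X_1\|_{L^{p_0}}\lesssim\bar Y_1$. This proves \eqref{goal}.
\end{proof}

\section{Geometric energy estimates}\label{sec:energy}
We return to covariant derivatives along $u$. Let $\Phi$ be the symmetric four-linear form with $\Phi(V,V,V,V)=|V|^4$. Let $M$ be the symmetric bilinear form along $u$ with
\[
M(V,V)=g(R(V,q)q,V)+g((\nabla_VJ)q,V)+\tfrac{15}2b\,\Phi(q,q,V,V).
\]
For $m\geqslant1$ define
\[
E_m=\frac12\|q_m\|_2^2+\frac m3\int_\TT g(Jq_{m-1},q_m)\,dx-C_m,
\]
where $C_1=\frac b4\int|q|^4$, $C_2=\frac13\int M(q_1,q_1)$, and $C_m=0$ for $m\geqslant3$. By the Sobolev inequality,
\begin{equation}\label{coercive}
\bigl|E_m-\tfrac12\|q_m\|_2^2\bigr|\leqslant C(\|q\|_{H^{m-1}})\bigl(1+\|q_m\|_2\bigr).
\end{equation}

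\begin{proposition}\label{energy}
Every smooth solution satisfies
\begin{align}
\Bigl|\frac{dE_1}{dt}\Bigr|&\lesssim\int_\TT\bigl(\br q^3|q_1|^2+\br q^7\bigr)dx,\label{E1}\\
\Bigl|\frac{dE_m}{dt}\Bigr|&\leqslant C(\|q\|_{H^{m-1}})\bigl(1+\|q_m\|_2^2\bigr)\qquad(m\geqslant2).\label{Em}
\end{align}
\end{proposition}

\begin{proof}
A \emph{monomial} is a smooth tensor field on $N$ evaluated at $u$ on $q_{j_1},\dots,q_{j_k}$. Its \emph{order} is $\sum j_i$ and its \emph{weight} is $\sum(j_i+1)$. We write $O_\nu$ for a finite sum of monomials of order at most $\nu$, and $\equiv$ for equality modulo $\int O_{2m}\,dx$. Integrating by parts, we can arrange that every $j_i\leqslant m$ in such an integral. For $m\geqslant2$ the Gagliardo--Nirenberg inequalities then bound it by the right side of \eqref{Em}.

From \eqref{pde} and
\[
\nabla_tq_m=\nabla_x^{m+1}u_t+\sum_{l=0}^{m-1}\nabla_x^l\bigl[R(u_t,q)q_{m-1-l}\bigr]
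\]
we obtain, for $m\geqslant1$,
\begin{equation}\label{qm}
\nabla_tq_m=q_{m+3}+\nabla_x(Jq_{m+1})+mJ'q_{m+1}+Lq_{m+1}+\mathcal N_m .
\end{equation}
Here $LV=R(V,q)q+b|q|^2V+2b\,g(V,q)q$ is symmetric, and $\mathcal N_m=O_{m+1}$ contains only factors $q_j$ with $j\leqslant m$. Hence
\begin{equation}\label{basic}
\frac12\frac d{dt}\|q_m\|_2^2=m\int g(J'q_{m+1},q_m)+\int g\bigl(\mathcal N_m-\tfrac12L'q_m,q_m\bigr).
\end{equation}

For any bilinear form $B$ along $u$, integration by parts gives
\begin{equation}\label{cubic}
\int\bigl\{B'''(V,W)+B(\nabla_x^3V,W)+B(V,\nabla_x^3W)\bigr\}=3\int B'(\nabla_xV,\nabla_xW).
\end{equation}
We apply this to $B=g(J\cdot,\cdot)$. We have $\nabla_tJ=J'''+O_1$, and $\nabla_tq_j=q_{j+3}+Jq_{j+2}+O_{j+1}$ for all $j\geqslant0$. Since $J^2$ is symmetric, $\int g(J^2q_{m+1},q_m)\equiv0$ and $\int g(J^2q_{m-1},q_{m+2})\equiv0$. Therefore
\[
\frac d{dt}\int g(Jq_{m-1},q_m)\equiv3\int g(J'q_m,q_{m+1})=-3\int g(J'q_{m+1},q_m).
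\]
This cancels the first term on the right of \eqref{basic}, so that
\begin{equation}\label{reduced}
\frac d{dt}(E_m+C_m)\equiv\int g\bigl(\mathcal N_m-\tfrac12L'q_m,q_m\bigr).
\end{equation}

\emph{The case $m\geqslant3$.} The $L^\infty$ norms of $q,\dots,q_{m-2}$, and in particular of $q_1$, are controlled by $\|q\|_{H^{m-1}}$. Apart from such factors, a monomial of $\mathcal N_m-\frac12L'q_m$ contains either one factor $q_m$ or at most two factors $q_{m-1}$. Its $L^2$ norm is thus at most $C(\|q\|_{H^{m-1}})(1+\|q_m\|_2)$, and \eqref{Em} follows.

\emph{The case $m=2$.} The terms of order five in \eqref{reduced} come from $J$, $R$ and $b$. They are, respectively,
\begin{gather*}
\int g(3J''q_2+J'''q_1,q_2)\equiv\int g((\nabla_{q_2}J)q_1,q_2),\\
\int g\bigl(R(q_2,q)q_1+\nabla_x[R(q_2,q)q],q_2\bigr)\equiv2\int g(R(q_2,q)q_1,q_2),\\
b\int g(\nabla_x^3(|q|^2q),q_2)=15b\int\Phi(q,q_1,q_2,q_2).
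\end{gather*}
We used the skew-symmetry of $J''$ and the symmetries of $R$. The sum is $\equiv\int M'(q_2,q_2)$. On the other hand, by \eqref{cubic},
\[
\frac{dC_2}{dt}\equiv\int M'(q_2,q_2)+\frac13\int(\nabla_tM-M''')(q_1,q_1).
\]
Modulo $O_2$, the form $\nabla_tM-M'''$ is bilinear in $q_1$ and $q_2$. Its contribution is at most $C\|q_1\|_\infty^2\|q_1\|_2\|q_2\|_2$. Since $\|q_1\|_\infty^2\lesssim\|q_1\|_2(\|q_1\|_2+\|q_2\|_2)$, this proves \eqref{Em}.

\emph{The case $m=1$.} Now $J$ contributes $\int g(J''q_1,q_1)=0$ to \eqref{reduced}. The contributions of $R$ and $b$ are
\begin{gather*}
\int g(R(q_2,q)q,q_1)=-\frac12\int g((\nabla_qR)(q_1,q)q,q_1)\equiv0,\\
b\int g(\nabla_x^2(|q|^2q),q_1)=b\int|q|^2g(q,q_3)\equiv\frac{dC_1}{dt}.
\end{gather*}
Thus $dE_1/dt=\int O_2$. The monomials of $E_1$ have weight at most four, $\nabla_t$ raises the weight by at most three, and integration by parts preserves it. So $dE_1/dt$ is an integral of monomials in $q$ and $q_1$ of order at most two and weight at most seven. These are bounded by a multiple of $\br q^3|q_1|^2+\br q^5|q_1|+\br q^7$, which gives \eqref{E1}.
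\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
Suppose first that $u_0$ is smooth. By Proposition~\ref{local} there is a smooth solution on a maximal forward interval $[0,T^*)$. Let $I=[t_0,t_0+\delta]\subset[0,T^*)$ with $\delta\leqslant1$, and put $Y=1+\sup_I\|q_1\|_2$. Theorem~\ref{nonlinear} with $p=11/2$ and H\"older's inequality give
\[
\|\br q\|_{L^5(I\times\TT)}\lesssim\delta^{1/55},\qquad\|q_1\|_{L^5(I\times\TT)}\lesssim Y .
\]
By conservation of energy, the constants are independent of $t_0$. Since $\|\br q\|_\infty^4\lesssim Y^2$ on $I$, it follows from \eqref{E1} that
\[
\int_I\Bigl|\frac{dE_1}{dt}\Bigr|dt
\lesssim\|\br q\|_{L^5(I\times\TT)}^3\bigl(\|q_1\|_{L^5(I\times\TT)}^2+Y^2\bigr)\lesssim\delta^{3/55}Y^2 .
\]
Together with \eqref{coercive} this yields
\[
Y^2\leqslant C\bigl(1+\|q_1(t_0)\|_2\bigr)^2+CY+C\delta^{3/55}Y^2 .
\]
Hence there is $\delta_0>0$, depending on the solution only through its energy, such that $Y\lesssim1+\|q_1(t_0)\|_2$ whenever $\delta\leqslant\delta_0$. Iteration gives \eqref{growth} on $[0,T^*)$.

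Now apply \eqref{coercive}, \eqref{Em} and Gronwall's inequality for $m=2,3,\dots$ in turn. For every $m$ and every finite $T$ we obtain
\begin{equation}\label{final}
\|u_x(t)\|_{H^m}\leqslant C\bigl(m,T,\|u_{0x}\|_{H^m}\bigr),\qquad0\leqslant t<\min\{T,T^*\}.
\end{equation}
Proposition~\ref{local} then shows that $T^*=\infty$. Negative times are covered by the reflection of Section~\ref{sec:pre}.

For general $u_0\in H^{m+1}(\TT;N)$, choose smooth curves converging to $u_0$ in $H^{m+1}$. By \eqref{final} and \eqref{pde}, the corresponding global solutions are bounded in $L^\infty(-T,T;H^{m+1})$ for every $T$, and their time derivatives are bounded in $L^\infty(-T,T;H^{m-2})$. A subsequence converges in $C([-T,T];H^m)$ to a solution of \eqref{pde}--\eqref{data} that satisfies \eqref{growth} and \eqref{final}. By uniqueness, it agrees with the solution of Proposition~\ref{local} as long as the latter exists. That solution therefore stays bounded in $H^{m+1}$ on bounded time intervals, and it extends to $C(\RR;H^{m+1}(\TT;N))$. \qed

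\end{document}
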